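# Matching the Moduli of Dual (0,2) String Vacua

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the smooth, conifold form of (0,2) target space duality, for which the matching of spectra has so far been checked example by example. We show that the massless singlets of one model extend holomorphically across the conifold to singlets of the other, and that a complex structure modulus becomes the new Kähler modulus. The conjectured equality of the total numbers of moduli follows whenever the moduli are visible in the linear sigma model, in particular for all smooth pairs of kernel bundles of this type over a weighted projective space. For the duals of weighted projective models with one $P$ field, the charged spectra and all unnormalized cubic couplings of charged matter also coincide. Some hypothesis is needed: we exhibit a dual pair of stable bundles whose charged spectra differ.

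## 1. Introduction

A heterotic Calabi-Yau vacuum is specified by a threefold $X$ and a stable bundle $V$, but the four-dimensional physics need not determine the pair. Distler and Kachru [1] found linear sigma models [2] with different large radius geometries and a common Landau-Ginzburg phase, and showed that the Yukawa couplings of the polynomial generations agree. Each of their pairs involved a singular space. They asked what the additional moduli of a resolution would do to the duality.

Resolved pairs were constructed in [3,4]. Blumenhagen [4] observed in examples that the number

$$n(X,V)=h^{1,1}(X)+h^{2,1}(X)+h^1(X,\mathrm{End}\,V)$$

is the same on the two sides. Blumenhagen and Rahn [5] gave a general construction of duals and tested the relations

$$n(X,V)=n(\tilde X,\tilde V),\qquad h^i(X,\Lambda^pV)=h^i(\tilde X,\Lambda^p\tilde V)\tag{1.1}$$

on thousands of models; see also [6]. They noted that $X$ and $\tilde X$ are often joined by a conifold transition, with bundles related by a transgression in the sense of [9].

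Anderson, Brodie and Gray [7] explained the correspondence through five-branes and Hecke transforms, and enlarged the class of pairs. They matched the moduli before the singular sheaves are smoothed to bundles, and checked that last step in examples. Anderson, Gray, Patil and Scanlon [8] proposed a partial map of moduli, in which the theories meet at the conifold and the new Kähler modulus takes part. They tested it on the Yukawa couplings of examples. To our knowledge, no general proof of (1.1) has been given.

Here we treat all smooth pairs of determinantal conifold type at once, and obtain three results.

* **Singlets.** If the complex structure moduli of $X$ are polynomial, then $n(X,V)\le n(\tilde X,\tilde V)$. If in addition all moduli of $(\tilde X,\tilde V)$ are visible in its linear sigma model, then equality holds, and an explicit map identifies the moduli. Both hypotheses hold automatically over a weighted projective space.
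* **Yukawa couplings.** For a class containing the smooth conifold duals of the models of [1], the charged fields and their cubic couplings are computed on a surface common to $X$ and $\tilde X$. They therefore agree.
* **A counterexample.** The second relation in (1.1) fails in general, even for generic polynomials and stable bundles.

These are statements about large radius holomorphic data. We do not prove that the full conformal field theories are isomorphic.

In §2 we place the two models in one family. In §3 we carry the singlets through its singular fibre. Charged matter is treated in §4, and §5 lists what remains open.

## 2. Pencils and Dual Pairs

### 2.1. A Class of Dual Pairs

Let $\mathbb P$ be a projective simplicial toric variety whose coordinates have charges $w$. Let $A\subset\mathbb P$ be a four-dimensional complete intersection of degrees $d$, with canonical bundle $K=\mathcal O(-\kappa)$. Let $R,S,B,C$ be sums of line bundles with charges $r,s,b,c$, where $R$ and $S$ have the same rank $k$. We impose the usual anomaly conditions of the linear sigma model,

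$$\sum s-\sum r=\sum b-\sum c=\kappa,$$
$$\sum w^2+\sum s^2+\sum c^2=\sum d^2+\kappa^2+\sum r^2+\sum b^2 .\tag{2.1}$$

The second is an identity of quadratic forms in the charges.

Choose polynomial maps $\varphi:R\to S$, $\psi:B\to S$, $g:R\to C$, $f:B\to C$, and a polynomial $Q$ of degree $\kappa$. For $t\neq0$ the first model is

$$X_t=\{\det\varphi=tQ\}\subset A,\qquad V_t=\ker\left[\begin{pmatrix}\varphi&\psi\\ tg&f\end{pmatrix}:R\oplus B\to S\oplus C\right].\tag{2.2}$$

Since $Q$ and $g$ are arbitrary, this is the general model with the given charges.

The second model lives on

$$\tilde X=\{(x,[y]):\ 0\ne y\in S_x^*,\ y\varphi(x)=0\},$$

which has a projection $\pi:\tilde X\to X_0$. Regard $y$ as a surjection $S\to H$ onto a line bundle, and write $HK=H\otimes K$. The adjugate matrix $\mathrm{adj}\,\varphi$ kills $\ker y$, so it defines a map $\zeta:HK\to R$. Set

$$\tilde V=\ker\left[\begin{pmatrix}Q&y\psi\\ g\zeta&f\end{pmatrix}:HK\oplus B\to H\oplus C\right].\tag{2.3}$$

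This model is also anomaly free. Indeed, (2.1) gives $c_1(\tilde V)=0$ and equates

$$2\,\mathrm{ch}_2(T\tilde X)=\sum w^2-\sum d^2+\sum(H-s)^2-\sum(H-r)^2$$

with $2\,\mathrm{ch}_2(\tilde V)=\sum b^2-\sum c^2+(H-\kappa)^2-H^2$.

The exchanges of [4,5] that introduce a new $U(1)$ have $k=2$. Given monad entries $F_i:\mathcal O(n_i)\to\mathcal O(m)$, $i=1,2$, one adds a trivial pair $\mathcal O(m')\to\mathcal O(m')$ with $m'=\kappa+n_1+n_2-m$. One then takes $R=\mathcal O(n_1)\oplus\mathcal O(n_2)$ and $S=\mathcal O(m)\oplus\mathcal O(m')$. The $F_i$ move into the equations of $\tilde X$, and a polynomial of degree $\kappa$ moves into the monad. If the original monad has one $P$ field, as in [1], then $C=0$.

We call the pair *smooth* if the following hold.

1. $\mathbb P$ and $A$ are smooth along $X_0$, and $\varphi$ is transverse to the rank strata, with corank two at $\nu\ge1$ points. These points are nodes of $X_0$. The map $\pi$ replaces them by curves $\Gamma_i$ with normal bundle $\mathcal O(-1)^2$ and $H\cdot\Gamma_i=1$. Also $\tilde X$ is connected, with $h^1(\mathcal O)=0$.
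2. $Q=0$ meets $X_0$ transversally, in a surface $D$ that misses the nodes.
3. The map in (2.3) is surjective, and $\tilde V$ is simple, as any stable bundle is.

We assume this throughout, and take $t$ in a sufficiently small disc $\Delta$.

### 2.2. One Bundle for Both Models

The total space $\mathcal X=\{\det\varphi=tQ\}\subset A\times\Delta$ is smooth. Near a node, $t=\det\varphi/Q$ is a Morse function on $A$.

The divisor $Q=0$ in $\mathcal X$ is $D\times\Delta$, and it carries the line bundle $L=\mathrm{coker}\,\varphi|_D=H|_D$. The elementary modification

$$R'=\ker(S\to L)$$

is a vector bundle on $\mathcal X$. The map $\varphi$ factors through a map $R\to R'$ whose determinant is $t$ times a unit. Since $\mathrm{adj}\,\varphi$ kills the image of $\varphi$ along $D$, the map $Q^{-1}\mathrm{adj}\,\varphi:R'\to R$ is holomorphic. Define

$$\mathcal V=\ker\left[\begin{pmatrix}1&\psi\\ g\,Q^{-1}\mathrm{adj}\,\varphi&f\end{pmatrix}:R'\oplus B\to S\oplus C\right].\tag{2.4}$$

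For $t\ne0$ we have $R'\cong R$, and (2.4) is (2.2). On $\tilde X$ the pullback of $R'$ contains $\ker y$, with quotient $H(-D)\cong HK$. Cancelling $\ker y$ against its image in $S$ turns (2.4) into (2.3). The map in (2.4) is therefore surjective for small $t$, and $\mathcal V$ is a vector bundle with trivial determinant such that

$$\mathcal V|_{X_t}=V_t,\qquad \pi^*(\mathcal V|_{X_0})=\tilde V .$$

As $R\pi_*\mathcal O=\mathcal O$, semicontinuity shows that $V_t$ is simple and that

$$h^i(X_t,\Lambda^pV_t)\le h^i(\tilde X,\Lambda^p\tilde V).\tag{2.5}$$

Let $\Pi$ be a small polydisc, with coordinates $u$, in the space of coefficients of all our polynomials, including the equations of $A$. A first order deformation of either model is *polynomial* if it comes from varying $u$ (or $t$, for the first model).

Fermionic gauge symmetries can be included. If $\mathcal V$ has a trivial subbundle over a smooth family $\Pi$ of data, we replace $\mathcal V$ by the quotient. This changes neither $\det\mathcal V$ nor $\mathrm{ch}_2(\mathcal V)$, and §3.1–3.4 apply verbatim when the quotient is simple on $\tilde X$.

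## 3. Singlets Across the Conifold

The three terms of $n$ jump separately at the conifold. We shall see that a sheaf which combines them has a good limit.

### 3.1. The Singlet Sheaf

Let $V$ be a bundle on a complex manifold $Y$ with tangent bundle $T$. Choose local holomorphic connections $\nabla_\alpha$ on $V$ and on $T$, and put

$$\theta_{\alpha\beta}=\nabla_\alpha-\nabla_\beta,\qquad\langle a,a'\rangle=\mathrm{tr}_V\,aa'-\mathrm{tr}_T\,aa' .$$

The cocycle $\tau_{\alpha\beta\gamma}=\frac12\langle\theta_{\alpha\beta}\wedge\theta_{\beta\gamma}\rangle$ represents $\mathrm{ch}_2(V)-\mathrm{ch}_2(T)$ in $H^2(\Omega^2)$, up to a universal non-zero factor.

A *$b$-field* is a cochain of two-forms with $\delta b=\tau$, taken modulo coboundaries. A change of connections alters $\tau$ by the coboundary of a holomorphic cochain, which we add to $b$. When $b$-fields exist, they form a torsor under $H^1(\Omega^2)$.

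Given $b$, glue triples $(v,a,\xi)\in T\oplus(\mathrm{End}\,V\oplus\mathrm{End}\,T)\oplus\Omega^1$ by

$$a_\beta=a_\alpha+\theta_{\alpha\beta}(v),\qquad \xi_\beta=\xi_\alpha+\tfrac12\langle\theta_{\alpha\beta},a_\alpha+a_\beta\rangle-\iota_vb_{\alpha\beta}.\tag{3.1}$$

The discrepancy on a triple overlap is $\iota_v(\tau-\delta b)=0$. Let $\mathcal A$ be the subsheaf on which the operator $\nabla_v+a$ acts on $T$ as the Lie derivative $[v,\cdot\,]$. It is a sheaf of vector spaces, with

$$0\to\Omega^1\to\mathcal A\to\mathrm{At}\,V\to0,\qquad 0\to\mathrm{End}\,V\to\mathrm{At}\,V\to T\to0 .\tag{3.2}$$

Here $\mathrm{At}\,V$ is the Atiyah bundle, whose $H^1$ classifies first order deformations of the pair $(Y,V)$.

This construction comes from the theory of Courant algebroids and chiral differential operators [12]. The group $H^1(\mathcal A)$ is a Čech form of the singlet space of [10,11]. Our conclusions about $n$ use only the definition just given.

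### 3.2. A $b$-Field on the Pencil

Let $\mathcal X^\circ_\Pi$ be the family over $\Pi\times\Delta$ with the nodes removed, and let $T$ now be its relative tangent bundle. Let $\iota:U_\Pi\to\mathcal X^\circ_\Pi$ be the divisor $t=0$. We drop the subscript on restricting to $u=0$, so that $U=\tilde X\setminus\bigcup\Gamma_i$.

The Euler and normal sequences, together with (2.1) and (2.4), give

$$\mathrm{ch}_2(\mathcal V)-\mathrm{ch}_2(T)=\mathrm{ch}_2(R')-\mathrm{ch}_2(R)=\iota_*c_1(HK).\tag{3.3}$$

The last step is Grothendieck-Riemann-Roch: $R'/R$ is the line bundle $HK$ on $U_\Pi$, whose normal bundle is trivial.

We read (3.3) using forms and connections on the total space. The Gysin map $\iota_*$ is the connecting map of the residue sequence

$$0\to\Omega^2\to\Omega^2(\log U_\Pi)\to\Omega^1_{U_\Pi}\to0 .\tag{3.4}$$

Hence there is a $b$-field with logarithmic poles at $t=0$, whose residue class is $\lambda\,c_1(HK)$ for a universal constant $\lambda\neq0$.

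Setting $dt/t$ and $du$ to zero gives a relative $b$-field that is holomorphic at $t=0$. Then (3.1), with vertical vectors and relative forms, defines a sheaf $\mathcal A$ on $\mathcal X^\circ$. It is a flat module over the functions of $t$, and it restricts to a singlet sheaf $\mathcal A_t$ on each $X_t$, $t\ne0$.

*The $b$-field induced on $U$ extends over $\tilde X$.* To see this, choose around each node a ball $\mathbb B\subset\mathbb C^4$ on which $t=x_1x_4-x_2x_3$ and $\mathcal V$ is trivial. Arrange that $N=\pi^{-1}(\mathbb B\cap X_0)$ is the same one of the two small resolutions at every node. Write $\mathbb B^*=\mathbb B\setminus0$, and let $\Gamma\subset N$ be the exceptional curve. We use three standard facts.

* $H^1(\mathbb B^*,\mathcal O)=H^2(\mathbb B^*,\mathcal O)=0$.
* On $N$, the sheaves $\mathcal O$ and $T\cong\Omega^2$ have no higher cohomology, and pullback gives $H^1(N,\Omega^1)\cong H^1(\Gamma,\Omega^1_\Gamma)=\mathbb C$. In particular, a line bundle on $N$ is determined by its degree.
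* $H^1(N\setminus\Gamma,\Omega^2)\cong H^2_\Gamma(N,\Omega^2)$ is one-dimensional, generated by the fundamental class of $\Gamma$ [13].

By the first fact and (3.4), a logarithmic $b$-field on $\mathbb B^*$ is determined by its residue class. Since $HK$ has degree one on every $\Gamma_i$, our $b$-field is the same at all the nodes.

By the second fact, $N$ has a unique $b$-field. By the third, it differs from ours on $N\setminus\Gamma$ by a number $\epsilon$, which is therefore independent of the node. The Mayer-Vietoris sequence now gives

$$[\tau]=\pm\,\epsilon\sum_i[\Gamma_i]\quad\text{in }H^2(\tilde X,\Omega^2).$$

The left side vanishes by §2.1. The sum on the right is non-zero because $\tilde X$ is projective. Thus $\epsilon=0$, and the $b$-fields glue.

Let $\tilde{\mathcal A}$ be the resulting singlet sheaf on $\tilde X$. By Hartogs' theorem its sections extend across the $\Gamma_i$. Consequently $H^1(\tilde X,\tilde{\mathcal A})$ injects into $H^1(U,\tilde{\mathcal A})$. The same holds for $\mathrm{At}\,\tilde V$.

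### 3.3. The Calculation at a Node

A node has a local Kähler class in $H^1(N,\Omega^1)$ and a local smoothing class in $H^1(\mathbb B^*,T)$. We show that the anomaly term in (3.1) removes both:

$$H^{i}(N,\tilde{\mathcal A})=0\quad(i>0),\qquad H^1(\mathbb B^*,\mathcal A)=0 .\tag{3.5}$$

Cover $N$ by the charts $(z,w_1,w_2)$ and $(1/z,zw_1,zw_2)$, where $x=(w_1,w_2,zw_1,zw_2)$. Use the coordinate connections on $T$ and the trivial connection on $\tilde V$. We may take $b=0$, as there are no triple overlaps and the $b$-field is unique. Pulled back to $\Gamma$,

$$\theta=-\mathrm{diag}(-2,1,1)\,dz/z .$$

A vector field $v$ on $N$ is tangent to $\Gamma$, since the normal bundle has no sections. Its Lie derivative has $a=-(\partial_jv^i)$ in the first chart. By (3.1), the obstruction in $H^1(N,\Omega^1)$ to lifting $v$ to $\tilde{\mathcal A}$ is, up to sign,

$$o(v)=\mathrm{Res}_{z=0}\Big(-2\partial_zv^z+\sum_i\partial_{w_i}v^{w_i}+\frac{3v^z}{z}\Big)\Big|_{w=0}\frac{dz}z=(\mathrm{div}\,v)|_\Gamma .\tag{3.6}$$

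The divergence is taken with respect to the global volume form $dz\,dw_1dw_2=\pm\mathrm{Res}(d^4x/t)$, so it is constant on $\Gamma$.

The Euler field $\sum w_i\partial_{w_i}$ has $o=2$. Thus $H^0(N,\mathrm{At}\,\tilde V)\to H^1(N,\Omega^1)$ is onto, and (3.2) gives the first part of (3.5).

On $\mathbb B^*$, the relative sheaves $\Omega^1$ and $T$ are the cokernel of $dt:\mathcal O\to\mathcal O^4$ and the kernel of its transpose. Hence

$$H^1(\mathbb B^*,\Omega^1)=0,\qquad H^1(\mathbb B^*,T)=\mathcal O(\mathbb B)/(\partial_1t,\dots,\partial_4t)=\mathbb C .$$

So $H^1(\mathbb B^*,\mathcal A)$ injects into $H^1(\mathbb B^*,T)$ and is killed by $t$. Each of its classes is therefore the coboundary of a section of $\mathcal A/t\mathcal A$, that is, of a section of $\tilde{\mathcal A}$ on $N$.

Let $v$ be the vector part of such a section, so that $o(v)=0$. Extend $v$ to a field $\hat v$ on $\mathbb B$; then $\hat v(t)=\gamma t$ for some function $\gamma$. The image of the coboundary in $H^1(\mathbb B^*,T)$ is $\pm\gamma(0)$.

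The linear part of $\hat v$ is an element of $\mathfrak{so}(4)$ plus $\gamma(0)/2$ times the identity. Therefore

$$o(v)=(\mathrm{div}\,\hat v-\gamma)(0)=2\gamma(0)-\gamma(0)=\gamma(0).$$

So $\gamma(0)=0$ and the coboundary vanishes. This proves (3.5).

### 3.4. The Map of Moduli

Let $j:\mathcal X^\circ\to\mathcal X$ be the inclusion and put $\bar{\mathcal A}=j_*\mathcal A$. By (3.5) there is an exact sequence

$$0\to\bar{\mathcal A}\xrightarrow{\ t\ }\bar{\mathcal A}\to\pi_*\tilde{\mathcal A}\to0,\tag{3.7}$$

and moreover

$$H^i(X_0,\pi_*\tilde{\mathcal A})=H^i(\tilde X,\tilde{\mathcal A}),\qquad H^1(\mathcal X,\bar{\mathcal A})=H^1(\mathcal X^\circ,\mathcal A).$$

The sheaf $\bar{\mathcal A}$ is an $\mathcal O_\Delta$-linear extension of the coherent sheaf $j_*\mathrm{At}\,\mathcal V$ by the coherent sheaf $j_*\Omega^1$. By Grauert's theorem its direct images $\mathcal H^i$ on $\Delta$ are coherent. After shrinking $\Delta$, the fibre of $\mathcal H^1$ at $t\ne0$ is $H^1(X_t,\mathcal A_t)$. By (3.7), its fibre at $0$ injects into $H^1(\tilde X,\tilde{\mathcal A})$.

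The space $H^0(\tilde X,\tilde{\mathcal A})$ is spanned by a lift of the identity of $\tilde V$. This lift extends over $\Delta$, because $\det\mathcal V$ is trivial and we may take $\mathrm{tr}_V\theta=0$. By (3.7), $\mathcal H^1$ has no torsion, so it is a vector bundle.

We next construct sections of $\mathcal H^1$. The toric classes $c_1(\mathcal O(m))\in H^1(\Omega^1)$ give some. For others, let $\eta$ be $\partial_u$ or $t\partial_t$, and choose local lifts $v_\alpha$ of $\eta$ to $\mathcal X^\circ_\Pi$. Form the triples $\sigma_\alpha=(v_\alpha,a_\alpha,0)$ that act by $\nabla_{\alpha,v_\alpha}$ on $\mathcal V$ and by $[v_\alpha,\cdot\,]$ on $T$. Compare them using (3.1), with logarithmic forms on the total space.

The differences $\sigma_\alpha-\sigma_\beta$ have vertical vector part. Modulo $du$ and $dt/t$ they form a cocycle in $\mathcal A$, and so define a section $\mathrm{ks}(\eta)$ of $\mathcal H^1$. For $t\neq0$ its image in $H^1(\mathrm{At}\,V_t)$ is the Kodaira-Spencer class of $\eta$.

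At $t=0$ these sections can be identified on $U$, by the injectivity noted in §3.2. Thus $\mathrm{ks}(\partial_u)$ lifts the Kodaira-Spencer class of $\partial_u$ for $(\tilde X,\tilde V)$. For $\eta=t\partial_t$ we may take $v_\alpha$ divisible by $t$, and then $a_\alpha$ is too. Only the pole of $b$ survives in (3.1), and

$$\mathrm{ks}(t\partial_t)\big|_{t=0}=\pm\lambda\,c_1(HK).\tag{3.8}$$

It remains to compare $h^1(\mathcal A)$ with $n$. For either model, (3.2) gives an exact sequence

$$0\to H^1(\Omega^1)\to H^1(\mathcal A)\to H^1(\mathrm{At}\,V)\to H^2(\Omega^1),$$

so $h^1(\mathcal A)\le n$.

Suppose $H^1(T)$ is spanned by polynomial deformations. All its classes then lift to $H^1(\mathcal A)$ by means of $\mathrm{ks}$. In particular the Atiyah map $H^1(T)\to H^2(\mathrm{End}\,V)$ vanishes. By (3.1), the map $H^1(\mathrm{End}\,V)\to H^2(\Omega^1)$ is $a\mapsto\mathrm{tr}_V(\theta\cup a)$. This is the Serre transpose of the Atiyah map, so it vanishes too. Hence $h^1(\mathcal A)=n$, and $H^1(\mathcal A)\to H^1(\mathrm{At}\,V)$ is onto.

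Say that the moduli of $(\tilde X,\tilde V)$ are *visible* if $H$ and the toric classes span $H^{1,1}$, and all classes in $H^1(T)$ and $H^1(\mathrm{End}\,\tilde V)$ are polynomial. We arrive at the main result.

**Theorem 1.** *For every smooth pair, the singlet spaces $H^1(X_t,\mathcal A_t)$ extend to a vector bundle on $\Delta$ whose fibre at $0$ is a subspace of $H^1(\tilde X,\tilde{\mathcal A})$, and (3.8) holds. If $H^1(X_t,T)$ is polynomial, then*

$$n(X_t,V_t)\le n(\tilde X,\tilde V).$$

*If in addition the moduli of $(\tilde X,\tilde V)$ are visible, then equality holds. In that case the complex structure and bundle moduli of $(\tilde X,\tilde V)$, together with $t$, are local coordinates on the deformation space of $(X_t,V_t)$.*

The first assertion has been shown. The inequality is the chain

$$n(X_t,V_t)=\mathrm{rank}\,\mathcal H^1\le h^1(\tilde{\mathcal A})\le n(\tilde X,\tilde V).$$

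If the moduli are visible, the last step is an equality. So is the middle one, because the toric classes, $\mathrm{ks}(t\partial_t)$ and the $\mathrm{ks}(\partial_u)$ then span $H^1(\tilde{\mathcal A})$.

For the final assertion, choose a slice of $\Pi$ whose tangent space maps isomorphically onto $H^1(\mathrm{At}\,\tilde V)$. Its tangent vectors, $t\partial_t$, and $h^{1,1}(\tilde X)-1$ toric classes give a frame of $\mathcal H^1$. Visibility makes all the $\Gamma_i$ homologous, so $h^{1,1}(X_t)=h^{1,1}(\tilde X)-1$. The toric classes thus span $H^{1,1}(X_t)$, and the rest of the frame projects to a basis of $H^1(\mathrm{At}\,V_t)$. The Kodaira-Spencer map in the variables $(u,t)$ is therefore bijective, which completes the proof.

### 3.5. Weighted Projective Spaces and Examples

*If $\mathbb P$ is a well-formed weighted projective space, all the hypotheses of Theorem 1 hold for every smooth pair (2.2), (2.3).*

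The coordinate ring of $A$ is Cohen-Macaulay of dimension five. The cokernels of $\det\varphi$, $\varphi$ and $\varphi^{T}$ are modules of projective dimension one over it, and so have depth four. Their sheaves are the direct images of $\mathcal O$, $H$ and $(HK)^{-1}$, since both sides are reflexive on $X_0$ and agree away from the nodes. The higher direct images vanish, as the degrees on $\Gamma_i$ are at least $-1$. Therefore

$$H^1(\tilde X,H^e(m))=H^2(\tilde X,H^e(m))=0\qquad(e=0,\pm1,\ m\in\mathbb Z),\tag{3.9}$$

and all sections of these bundles come from the three modules.

The Euler and normal sequences of $\tilde X$ contain only such bundles. By (3.9), $H^1(T)$ is a quotient of the space of polynomial sections of the normal bundle. The dual sequences show that $H$ and $\mathcal O(1)$ span $H^{1,1}$. The same argument shows that $H^1(X_t,T)$ is polynomial.

Write (2.3) as $\tilde B\to\tilde C$. Then $\mathrm{End}\,\tilde V$ is represented by the complex

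$$\mathcal Hom(\tilde C,\tilde B)\to\mathrm{End}\,\tilde B\oplus\mathrm{End}\,\tilde C\to\mathcal Hom(\tilde B,\tilde C),\tag{3.10}$$

all of whose summands obey (3.9). So $H^1(\mathrm{End}\,\tilde V)$ is a quotient of $\mathrm{Hom}(\tilde B,\tilde C)$. That space consists of variations of $Q,\psi,g,f$, which proves the claim.

Table 1 gives examples on the quintic. The bundle moduli are counted directly from (3.10) and its analogue for $V_t$, so the totals are a check on Theorem 1. The first row is the example of [7,8].

| $R$ | $S$ | $B$ | $\nu$ | $n(X_t,V_t)$ | $n(\tilde X,\tilde V)$ | total |
|---|---|---|---|---|---|---|
| 1,1 | 5,2 | 2,1,1,1 | 16 | 1+101+325 | 2+86+339 | 427 |
| 2,1 | 5,3 | 2,2,1 | 24 | 1+101+231 | 2+78+253 | 333 |
| 2,2,2 | 4,4,3 | 2,2,1 | 44 | 1+101+195 | 2+58+237 | 297 |
| 2,2,2,2,2 | 3,3,3,3,3 | 1,1,1,1,1 | 50 | 1+101+301 | 2+52+349 | 403 |

**Table 1:** Dual pairs with $A=\mathbb P^4$, $C=0$ and generic polynomials.

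These $\tilde V$ are simple. A non-scalar endomorphism would give a non-zero map from a summand of $\tilde B$ into $\tilde B$ that is killed by the monad map. For each summand the maps into $\tilde B$ form a space of dimension at most 16, while killing a given one imposes at least 32 conditions on $(Q,\psi)$.

## 4. Charged Matter and Yukawa Couplings

### 4.1. Couplings from a Common Surface

Take $C=0$, and let $\rho$ be the rank of $B$. Assume that for $0<p<\rho$ the group $H^1(\tilde X,\Lambda^pB)$ vanishes and all sections of $\Lambda^pB$ on $\tilde X$ are polynomial. By semicontinuity the same is true on $X_t$. Over a weighted projective space these assumptions follow from §3.5.

Let $(Y,V)$ be either model. Both manifolds contain $D$, and by (2.4) $V=\ker(B\to L)$. Put $W=\ker(B|_D\to L)$ and $G^p=\Lambda^pB|_D/\Lambda^pW$. Restriction to $D$ maps the first of the sequences

$$0\to\Lambda^pV\to\Lambda^pB|_Y\to G^p\to0,\qquad 0\to\Lambda^pW\to\Lambda^pB|_D\to G^p\to0$$

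to the second. The first is exact because $V$ is locally spanned by $Qe_1,e_2,\dots,e_\rho$ for a frame $e_i$ of $B$. Call the connecting maps $\delta$ and $\delta'$. Then $\delta$ identifies

$$H^1(Y,\Lambda^pV)=H^0(D,G^p)\big/\{\text{polynomial sections of }\Lambda^pB\}.\tag{4.1}$$

The right side does not depend on $Y$.

Summed over $p$, the first sequence is one of $\Lambda^*V$-modules, and $\Lambda^*V$ acts on $G^*$ through $\Lambda^*W$. The image of $\delta s$ in $H^1(D,\Lambda^*W)$ is $\delta's$. Hence

$$\delta s_1\cup\delta s_2\cup\delta s_3=\pm\,\delta(s_1\cup\delta's_2\cup\delta's_3).$$

Take $s_i\in H^0(G^{p_i})$ with $p_1+p_2+p_3=\rho$. Trivialize $\Lambda^\rho V\subset\Lambda^\rho B=K^{-1}$ by $Q$. Normalize the holomorphic three-form as the residue of the meromorphic four-form $1/(\det\varphi-tQ)$, with $t=0$ for $\tilde X$. In top degree $\delta$ is the Gysin map of $D\subset Y$, so the Yukawa coupling is a universal constant times

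$$\int_D\mathrm{Res}_D\,\frac{s_1\cup\delta's_2\cup\delta's_3}{(\det\varphi-tQ)\,Q}.\tag{4.2}$$

This is independent of $t$, since $d(\det\varphi-tQ)\wedge dQ=d\det\varphi\wedge dQ$. We have proved:

**Theorem 2.** *Under the assumptions above, (4.1) identifies the charged matter of the two models. All unnormalized Yukawa couplings with $p_1+p_2+p_3=\rho$ agree, as functions of the defining polynomials.*

Over a weighted projective space, (3.9) also gives $H^1(V^*)=H^2(V)^*=0$. For $\rho=3,4,5$, every other cubic coupling of charged matter involves $H^1(V^*)$. Theorem 2 then covers all such couplings of the $E_6$, $SO(10)$ and $SU(5)$ models.

### 4.2. A Dual Pair with Different Spectra

Take $A=\mathbb P^2\times\mathbb P^2$, $C=0$, and

$$R=\mathcal O(0,1)\oplus\mathcal O(0,3),\quad S=\mathcal O(3,3)\oplus\mathcal O(0,4),\quad B=\mathcal O(1,0)^3\oplus\mathcal O(0,3).$$

These satisfy (2.1). The pair is produced by the exchange of §2.1 with $m=(3,3)$, after cancelling a repeated summand $\mathcal O(0,4)$. Write

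$$\varphi=\begin{pmatrix}p_{32}&p_{30}\\ l_3&l_1\end{pmatrix},\qquad\psi=\begin{pmatrix}q_1&q_2&q_3&p'_{30}\\0&0&0&l_1'\end{pmatrix}.$$

The $l$'s are forms on the second $\mathbb P^2$, subscripts on $p$ and $l$ are degrees, and the $q_i$ have bidegree $(2,3)$. For general polynomials, Bertini's theorem gives conditions 1 and 2, with $\nu=27$. The monad (2.3) is surjective: the $q_i$ have no common zero on $D$, and $l_1'\neq0$ where $y_1=0$.

**Theorem 3.** *For very general polynomials, $V_t$ and $\tilde V$ are stable for suitable Kähler classes, and*

$$(h^1,h^2)(V_t)=(82,1),\qquad(h^1,h^2)(\tilde V)=(83,2).$$

We first compute the spectra, using the vanishing of $H^0$ that stability implies.

On $X_t$ the two terms of the monad have 32 and 114 sections. By the Koszul sequence, $H^1(X_t,\mathcal O(0,m))$ is the space of forms of degree $m-3$, and the monad has no other higher cohomology. The map on $H^1$ is $(l_1,l_1'):\mathbb C^2\to\mathbb C^3$, which is injective. This gives $(82,1)$.

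On $\tilde X$ we use $R\pi_*H=[R\to S]$ and find

$$h^*(H)=(102,0,0,0),\qquad h^*(HK)=(1,0,2,0),\qquad h^*(B)=(19,1,0,0).$$

The long exact sequence of (2.3) gives $(83,2)$.

For stability we use the elliptic fibration of $\tilde X$ over the second $\mathbb P^2$, with the small-fibre polarization of [14]. Let $h=c_1(\mathcal O(0,1))$ and $J=c_1(\mathcal O(1,1))$. For subsheaves $F\subset\tilde V$, the integers

$$c_1(F)\,h^2,\qquad c_1(F)\,hJ,\qquad c_1(F)\,J^2\tag{4.3}$$

are bounded above. Suppose that, for every proper saturated $F\neq0$, they are not all zero and the first non-zero one is negative. Then $\tilde V$ is stable for $h+\varepsilon J$ with $\varepsilon$ small and rational, and by the same boundedness for nearby Kähler classes. Since $h+\varepsilon J$ is ample on $X_0$, openness of stability [15] shows that $V_t$ is stable too.

To verify this condition we need two facts. Let $\mathcal K=\ker(q:\mathcal O(1,0)^3\to\mathcal O(3,3))\subset\tilde V$. Let $\Sigma$ be the preimage of a general line, with fibre $E$. All fibres of $\Sigma$ are reduced and irreducible, since the other cubics have codimension two. On $\Sigma$ we have $y_1\ne0$, so that

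$$0\to\mathcal K\to\tilde V\to\mathcal O\oplus\mathcal O(3E)\to0,\qquad c_1(\mathcal K)=-3E .$$

*(a) On the generic fibre, $\mathcal K$ has no line subbundle of degree $\ge0$.* Fix a smooth fibre $E_0$ and a degree zero line bundle $M'$ on it. The bundle $(M'\oplus M'^{-1})(1)$ is generated by three sections. Dualizing, $M'\oplus M'^{-1}$ is $\mathcal K|_{E_0}$ for some $q$. So for any $M\in\mathrm{Pic}\,\tilde X$ of fibre degree zero, a general $q$ has $\mathrm{Hom}_{E_0}(M,\mathcal K)=0$. As $\mathrm{Pic}\,\tilde X$ is countable, a very general $q$ excludes all such $M$. Excluding $M=\mathcal O$ also excludes positive degree.

*(b) $H^0(\Sigma,\tilde V)=0$.* The four sections of $\mathcal O(3E)$ inject into the 39-dimensional space $H^0(\Sigma,\mathcal O(3,3))$. For a fixed non-zero $a\in H^0(\mathcal O(1,0))^3=\mathbb C^9$, the map $q\mapsto\sum a_iq_i$ has rank at least 24. Requiring its value to lie in the span of those four sections imposes at least $20>8$ conditions. So for general $q$ the 13 sections of $B$ have independent images. A general $Q$ lies outside their span.

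By (a), $\tilde V$ is semistable on the generic fibre, and we need only consider $F$ with $c_1(F)h^2=0$. Such an $F$ either meets $\mathcal K$ trivially or contains it. Its image in $\mathcal O^2$ on the generic fibre is a trivial bundle.

If $F\cap\mathcal K=0$, then $\det F|_\Sigma=\mathcal O(mE)$, and there is a non-zero map $\mathcal O(mE)\to F|_\Sigma$. In rank two it comes from the adjugate of $F\to\mathcal O\oplus\mathcal O(3E)$. By (b), $m<0$, so the second number in (4.3) is negative.

If $F\supset\mathcal K$, then $c_1(F)hJ\le-3E\cdot J<0$, unless $F/\mathcal K$ is generically the summand $\mathcal O(3E)$. In that case $F=\ker(B\to H)$. This map is onto in codimension one, so $c_1(F)=-Z$, where $Z=\{y_1=0\}$ consists of the three planes over $l_1=l_3=0$. The numbers (4.3) are then $(0,0,-3)$. This proves Theorem 3.

Thus (2.5) can be strict: the $SO(10)$ model on $\tilde X$ has one more $\mathbf{16}+\overline{\mathbf{16}}$ pair than its partner.

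## 5. Conclusion

For smooth pairs of conifold type, the two models belong to one holomorphic family, and anomaly cancellation allows their singlets to be continued through the nodal fibre. This proves the matching of moduli in the visible case. It also addresses the question in [1] about the modulus added by a resolution: by (3.8), the new Kähler direction of $\tilde X$ is the limit of the direction $\log t$ in the moduli space of $(X,V)$.

Equation (3.8) suggests reading $t$ as the instanton factor of the curves $\Gamma_i$. The extra pair in §4.2 would then acquire its mass from worldsheet instantons; compare [16]. We have not proved this interpretation. Three questions remain:

1. Do instantons on the $\Gamma_i$ lift exactly those modes of $(\tilde X,\tilde V)$ that fail to extend to $t\ne0$?
2. Does the continuation of §3 extend to the massive levels of the chiral algebra?
3. Is there an analogue for the singular pairs tabulated in [1], and for exchanges that add no $U(1)$? Neither is covered here.

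## References

[1] J. Distler and S. Kachru, "Duality of (0,2) String Vacua," hep-th/9501111.

[2] E. Witten, "Phases of N=2 Theories in Two Dimensions," hep-th/9301042.

[3] J. Distler, B. Greene and D. Morrison, "Resolving Singularities in (0,2) Models," hep-th/9605222; T.-M. Chiang, J. Distler and B. Greene, "Some Features of (0,2) Moduli Space," hep-th/9702030.

[4] R. Blumenhagen, "Target Space Duality for (0,2) Compactifications," hep-th/9707198; "(0,2) Target Space Duality, CICYs and Reflexive Sheaves," hep-th/9710021.

[5] R. Blumenhagen and T. Rahn, "Landscape Study of Target Space Duality of (0,2) Heterotic String Models," arXiv:1106.4998.

[6] L. Anderson and H. Feng, "New Evidence for (0,2) Target Space Duality," arXiv:1607.04628.

[7] L. Anderson, C. Brodie and J. Gray, "Branes and Bundles through Conifold Transitions and Dualities in Heterotic String Theory," arXiv:2211.05804.

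[8] L. Anderson, J. Gray, S. Patil and C. Scanlon, "Mapping Moduli across Heterotic Conifolds," arXiv:2512.18124.

[9] P. Candelas, X. de la Ossa, Y.-H. He and B. Szendrői, "Triadophilia: A Special Corner in the Landscape," arXiv:0706.3134.

[10] I. Melnikov and E. Sharpe, arXiv:1110.1886; L. Anderson, J. Gray and E. Sharpe, arXiv:1402.1532; X. de la Ossa and E. Svanes, arXiv:1402.1725.

[11] J. McOrist and E. Svanes, "Heterotic Quantum Cohomology," arXiv:2110.06549; H. de Lázari, J. Lotay, H. Sá Earp and E. Svanes, "Local Descriptions of the Heterotic SU(3) Moduli Space," arXiv:2409.04382.

[12] V. Gorbounov, F. Malikov and V. Schechtman, "Gerbes of Chiral Differential Operators III," math/0005201; P. Bressler, "The First Pontryagin Class," math/0509563; E. Witten, "Two-Dimensional Models with (0,2) Supersymmetry: Perturbative Aspects," hep-th/0504078.

[13] R. Friedman, "Simultaneous Resolution of Threefold Double Points," *Math. Ann.* **274** (1986) 671.

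[14] R. Friedman, J. Morgan and E. Witten, "Vector Bundles over Elliptic Fibrations," alg-geom/9709029.

[15] M. Maruyama, "Openness of a Family of Torsion Free Sheaves," *J. Math. Kyoto Univ.* **16** (1976) 627.

[16] M. Bertolini and M. R. Plesser, "Worldsheet Instantons and (0,2) Linear Models," arXiv:1410.4541.
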